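# Revisiting the Encoding of 3SUM: Smaller Data Structures for the Signs of Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-SUM type of $k$ arrays of $n$ real numbers records the sign of every sum that takes one entry from each array. An encoding of the type is a bit string from which a word RAM can recover any requested sign without access to the numbers. Such encodings cover the sorted order of $X+Y$ and all semilinear relations. For $k=3$, the task is a special case of encoding the order type of a planar point set.

A type can be written down in $O(n\log n)$ bits, but the known way of reading a sign from such a string takes polynomial time. With fast queries, the best bound for $k=3$ is $\tilde O(n^{3/2})$ bits, due to Cabello, Cardinal, Iacono, Langerman, Morin, and Ooms [EuroCG 2019]. For $k\ge4$, we know of no earlier strongly subquadratic bound.

We show that, for every fixed $k\ge3$, $O(n^{2-2/k}\log^{5/2}n)$ bits suffice for worst-case query time $O(\log^{5/2}n)$, and that $O(n^{2-2/k+\varepsilon})$ bits suffice for query time $O(\log n)$. This lowers the exponent for 3SUM from $3/2$ to $4/3$, and the exponent for $X+Y$ from $2$ to $3/2$. The main tool is a sampling procedure that rewrites all $n^k$ sums over a small common set of numbers while keeping cancellation under control.

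## 1 Introduction

The *3SUM type* of three arrays $A,B,C$ of $n$ real numbers is the table of the $n^3$ signs of the sums $A[i]+B[j]+C[l]$. The notion is due to Cabello et al. [1]. For example, if $A=(0,1,\sqrt2)$, $B=(0,2,\pi)$ and $C[1]=-3$, then the slice of the type that belongs to $C[1]$ is the following.

| | $0$ | $2$ | $\pi$ |
|---|---|---|---|
| $0$ | $-$ | $-$ | $+$ |
| $1$ | $-$ | $0$ | $+$ |
| $\sqrt2$ | $-$ | $+$ | $+$ |

The 3SUM problem asks whether the type contains a zero. The *$k$-SUM type* of $k$ arrays is defined in the same way.

These tables are highly redundant. Types correspond to the faces of an arrangement of $n^k$ hyperplanes in $\mathbb R^{kn}$, and for fixed $k\ge3$ there are only $2^{\Theta(n\log n)}$ of them. One might hope to exploit this by rounding the numbers to short integers. However, some 3SUM types need $\Omega(n^2)$ bits in every integer realisation [1]. The optimal $O(n\log n)$ bits can be reached by naming a vertex of a suitable polyhedron, but then a query has to solve a linear system in $kn$ unknowns [1].

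**Encodings with Fast Queries.** Cabello et al. [1] raised the problem of finding a representation that is both short and quick to query. For $k=3$ they obtained $\tilde O(n^{3/2})$ bits and constant query time. Their construction follows the decision tree of Grønlund and Pettie [9] and inherits its exponent. Kane, Lovett, and Moran [10] gave decision trees of depth only $O(n\log^2n)$, but it is not known how to read an individual sign quickly from a path in these trees.

For $k\ge4$, one can split each sum into two halves and store the ranks of all halves. This takes $\tilde O(n^{\lceil k/2\rceil})$ bits, which is no better than storing an integer realisation. Two questions therefore remain. Do fast queries for 3SUM types require about $n^{3/2}$ bits? Do they require about $n^2$ bits once $k\ge4$? We answer both in the negative.

**Use-Cases for $k$-SUM Types.** Comparing $x_i+y_j$ with $x_{i'}+y_{j'}$ is a query to the 4-SUM type of $X,Y,-X,-Y$, so this type describes the sorted order of $X+Y$. By taking prefix sums, the same applies to comparing the sums of two intervals of a real array.

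More generally, a *semilinear relation* on $k$-tuples of points of $\mathbb R^d$ is a fixed Boolean combination of linear inequalities, with real coefficients, in the coordinates of the points. Each inequality tests the sign of $f_1(p_1)+\dots+f_k(p_k)$ for some affine functions $f_j$. The restriction of the relation to $n$ points is thus given by a constant number of $k$-SUM types.

Finally, the *order type* of a planar point set lists the orientations of all its triples. The search for compact encodings of order types goes back to Goodman and Pollack [8]. Cardinal et al. [2] achieve $O(n^2(\log\log n)^2/\log n)$ bits with logarithmic query time. A 3SUM type describes the orientations of points on three parallel lines, so it is a basic test case for this problem.

**Our Contribution.** We prove that every $k$-SUM type has an encoding of $\tilde O(n^{2-2/k})$ bits with polylogarithmic query time (Theorem 5.2).

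| | Earlier size | New size |
|---|---|---|
| $k=3$ | $\tilde O(n^{3/2})$ | $\tilde O(n^{4/3})$ |
| $k=4$, order of $X+Y$ | $\tilde O(n^2)$ | $\tilde O(n^{3/2})$ |
| $k\ge5$ | $\tilde O(n^2)$, with linear query time | $\tilde O(n^{2-2/k})$ |

We start with a simple structure. Short sums of $m$ numbers have only $\tilde O(m)$ different orders of magnitude. One fingerprint for each number and each order of magnitude is then enough to approximate all these sums with small relative error. This takes $\tilde O(m^2)$ bits.

The main step lets us apply this structure to only about $n^{1-1/k}$ numbers. Given a sum, we subtract a stored sum that shares at least one term with it and is no larger in absolute value. The shared terms cancel, and the terms that come in are taken from small samples. Because the subtracted sum is no larger than the current one, a few leading bits of its value suffice. A counting argument shows that few sums have to be stored.

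Applied with samples of equal size, this idea only matches the exponent $3/2$ for 3SUM. We improve on it by exchanging two of the terms repeatedly. The sets from which these two terms are drawn shrink doubly exponentially, so $O(\log\log n)$ exchanges are enough.

*Remark 1.1.* Our query time is logarithmic or polylogarithmic, whereas that of [1] is constant. Our construction takes expected polynomial time, and we do not optimise the polynomial. We do not claim that the exponent $2-2/k$ is optimal.

**Related Work.** Our bound on the number of orders of magnitude uses the pigeonhole argument with which Kane, Lovett, and Moran [10] bound the inference dimension. Truncating numbers at several scales and reducing them modulo a prime goes back to work on threshold circuits by Goldmann, Håstad, and Razborov [7]. The count of the stored sums adapts the minimum-fragment argument of Park and Pham [12].

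Recent reductions from real to integer 3SUM [3, 4] are concerned with which sums vanish. In particular, the zeros of a type can be preserved with $O(\log n)$ bits per number [4], but this does not preserve the other signs.

Closest to our technique is Turkcan's algorithm for sorting $X+Y$ [13]. It selects a small set of coordinates, expresses comparisons through comparisons of no larger magnitude, and tests prefixes of a sum from data stored at its terms. Its objective is running time, and it works with $O(n)$-bit integers for all coordinates.

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$, and logarithms are binary unless a base is given. The integer $k\ge3$ and the real $\varepsilon\in(0,1]$ are fixed, and hidden constants may depend on them. We assume that $n$ is sufficiently large. The notation $\tilde O$ hides polylogarithmic factors. An integer is *long* if it has $n^{O(1)}$ bits and *short* if it has $O(\log n)$ bits. A *list* may contain repetitions. For a list $\lambda$ of numbers, $\operatorname{val}(\lambda)$ is its sum and $-\lambda$ is the list of the negated entries.

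**Computational Model.** We use a word RAM with words of $\Theta(\log n)$ bits and the usual arithmetic, including multiplication and division. A static dictionary on $M\ge1$ short keys can be stored in $O(M)$ words with constant worst-case lookup time, and it can be built in expected polynomial time [5].

**Approximations.** Let $0<\eta<1$ with $1/\eta=n^{O(1)}$. An *$\eta$-approximation* of an integer $v$ is a pair $(z,e)$ of short integers such that
$$|z2^e-v|\le\eta|v|.$$
Every long integer has one. For $v=0$ take $(0,0)$. Otherwise take $e=\lfloor\log|v|\rfloor-\lceil\log(1/\eta)\rceil$ and $z=\lfloor v/2^e\rfloor$.

**Observation 2.1.** *Given $h\le n$ pairs $(z_i,e_i)$ of short integers, the exact sign of $\sum_i z_i2^{e_i}$ can be computed in time $O(h^2)$.*

*Proof.* Let $Z=\sum_i|z_i|$. Sort the pairs by decreasing exponent and add them one at a time. Keep the partial sum in the form $y2^e$, where $e$ is the exponent of the last pair added.

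Let $(z,e')$ be the next pair. The remaining terms have total absolute value at most $Z2^{e'}$. Hence, if $|y|2^{e-e'}>Z$, we can return the sign of $y$. Otherwise we replace $(y,e)$ by $(y2^{e-e'}+z,e')$, which maintains $|y|\le2Z$. When no pair is left, we return the sign of $y$. Each test takes constant time, because for $y\neq0$ it succeeds as soon as $e-e'$ exceeds the bit length of $Z$. ∎

## 3 Encoding $k$-SUM Types

Let $A_1,\dots,A_k$ be arrays of $n$ real numbers. Their *$k$-SUM type* is the function
$$\chi:[n]^k\to\{-,0,+\},\qquad \chi(i_1,\dots,i_k)=\operatorname{sign}\bigl(A_1[i_1]+\dots+A_k[i_k]\bigr).$$
We say that $k$-SUM types have *encodings of $S$ bits with query time $T$* if there is one deterministic word-RAM program with the following property. For every type $\chi$, there is a string of at most $S$ bits from which the program computes $\chi(i_1,\dots,i_k)$, for any given indices, in worst-case time $T$. All tables that the program uses count towards $S$. The earlier result reads as follows.

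**Theorem 3.1 (Cabello et al. [1]).** *3SUM types have encodings of $\tilde O(n^{3/2})$ bits with query time $O(1)$.*

**Reducing Real Arrays to Integer Arrays.** As in [1], we first pass to an integer realisation. Introduce variables $x_{j,i}$ for $j\in[k]$ and $i\in[n]$. For every tuple of indices, require $\sum_jx_{j,i_j}$ to be at most $-1$, equal to $0$, or at least $1$, according to $\chi(i_1,\dots,i_k)$.

A sufficiently large positive multiple of the real input satisfies this system. Linear programming [11] finds a rational solution of polynomial length in polynomial time. Clearing denominators gives the following.

**Observation 3.2.** *From a $k$-SUM type one can compute, in polynomial time, arrays of long integers that have this type.*

*Remark 3.3.* Gawrychowski, Manea, and Schmid [6, Lemma 6.4] show that finitely many elements of an ordered abelian group can be replaced by reals so that all integer combinations with coefficients up to a given bound keep their signs. Our results therefore also hold for arrays over any ordered abelian group.

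From now on, the arrays consist of long integers. Let $U$ be the set of all their entries and the negatives of these entries, and put $N=2kn$. Then $U=-U$ and $|U|\le N$.

Our encodings never store the elements of $U$ themselves. We number the positive elements $1,2,\dots$, give each negative element the negated number of its absolute value, and give zero the number $0$. Whenever a data structure stores, receives or returns an element of $U$, it uses this short name. In particular, negation takes constant time.

A table of $O(n)$ words translates array positions into names. It remains to determine the sign of $a_1+\dots+a_k$ for any given $(a_1,\dots,a_k)\in U^k$.

## 4 A Table of Scales for Short Sums

Let $R\subseteq U$ have at most $M$ elements, where $M\ge1$. Let $\Lambda$ be a family of $n^{O(1)}$ lists, each consisting of at most $s$ elements of $R$, where $1\le s\le n$. The *scale* of a non-zero integer $v$ is $\lfloor\log|v|\rfloor$. Let $E$ be the set of scales of the non-zero values $\operatorname{val}(\lambda)$ with $\lambda\in\Lambda$.

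**Lemma 4.1.** $|E|=O(M\log n)$.

*Proof.* Choose $d\ge|E|/2$ scales of the same parity, and for each of them one value that has this scale. In increasing order of scale, these values $v_1,\dots,v_d$ satisfy $|v_{i+1}|>2|v_i|$. Each $|v_i|$ therefore exceeds the sum of its predecessors, and the $2^d$ subset sums of $|v_1|,\dots,|v_d|$ are distinct.

Each subset sum is an integer combination of the elements of $R$ with coefficients in $[-ds,ds]$. Thus $2^d\le(2ds+1)^M$. Since $d\le|\Lambda|=n^{O(1)}$, this gives $d=O(M\log n)$. ∎

**Theorem 4.2.** *Let $0<\eta<1$ with $1/\eta=n^{O(1)}$. In expected polynomial time one can build a data structure of $O(M^2\log n)$ words that, given $\lambda\in\Lambda$, returns an $\eta$-approximation of $\operatorname{val}(\lambda)$ in time $O(s\log n)$.*

*Proof.* Let $G=2^g$ be the least power of two with $G\ge4s/\eta$. In particular, $s\le G/4$. For $e\in E$ and $\lambda\in\Lambda$, put $v=\operatorname{val}(\lambda)$ and
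$$z_e(\lambda)=\sum_{y\in\lambda}\lfloor y2^{g-e}\rfloor,\qquad\text{so that}\qquad |z_e(\lambda)-v2^{g-e}|\le s. \tag{1}$$
Call $z_e(\lambda)$ *small* if its absolute value is below $G/2$, *large* if its absolute value is above $4G$, and *medium* otherwise.

If $v=0$, then $z_e(\lambda)$ is small for all $e$. Suppose that $v\ne0$, and let $e^*\in E$ be its scale.

- If $e\le e^*$, then $|v|2^{g-e}\ge G$, so $z_e(\lambda)$ is not small.
- If $e\ge e^*$, then $|v|2^{g-e}<2G$, so $z_e(\lambda)$ is not large.

We perform a binary search in the sorted set $E$. We move to smaller scales after a small outcome, move to larger scales after a large outcome, and stop at a medium outcome. If $v\neq0$, the search never discards $e^*$, and $z_{e^*}(\lambda)$ is medium. Hence the search ends without a medium outcome exactly when $v=0$, and in that case we return $(0,0)$.

If $z_e(\lambda)$ is medium, then (1) gives $|v|2^{g-e}\ge G/2-s\ge G/4\ge s/\eta$. Consequently,
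$$|z_e(\lambda)2^{e-g}-v|\le s2^{e-g}\le\eta|v|,$$
and we return $(z_e(\lambda),e-g)$.

It remains to implement a step of the search with short integers. Consider all differences $z_e(\lambda)-c$, where $e\in E$, $\lambda\in\Lambda$, $z_e(\lambda)$ is large, and $c$ is an integer in $[-4G,4G]$. These are $n^{O(1)}$ non-zero long integers, so together they have $n^{O(1)}$ prime divisors. There is therefore a prime $P$ with $8G<P\le n^{O(1)}$ that divides none of them, and we find one by trying the primes in turn.

We store $g$, $P$, the sorted set $E$, and the residue of $\lfloor y2^{g-e}\rfloor$ modulo $P$ for every $y\in R$ and $e\in E$. A dictionary maps each $y\in R$ to its row of residues. By Lemma 4.1, this takes $O(M^2\log n)$ words.

Given $\lambda$ and $e$, we compute in time $O(s)$ the representative $c\in(-P/2,P/2)$ of $z_e(\lambda)$ modulo $P$. If $z_e(\lambda)$ is not large, then $c=z_e(\lambda)$. If it is large, then $|c|>4G$ by the choice of $P$. So $c$ reveals the outcome and, unless the outcome is large, the value $z_e(\lambda)$ itself. The search has $O(\log n)$ steps. ∎

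Take $R=U$, $\Lambda=U^k$ and $\eta=1/2$. A $1/2$-approximation has the correct sign, so we obtain a first encoding whose exponent does not depend on $k$.

**Corollary 4.3.** *$k$-SUM types have encodings of $O(n^2\log^2n)$ bits with query time $O(\log n)$.*

## 5 Improved Encodings

To get below quadratic size, we apply Theorem 4.2 to a small subset $R$ of $U$, which we call the *base*. The next lemma is our main technical result, and we prove it in Section 6. It expresses every sum as a short list over the base plus a few stored correction terms. Put
$$m=\lceil N^{1-1/k}\rceil .$$

**Lemma 5.1.** *Let $u$ be an integer with $2\le u\le N$. In expected polynomial time one can compute an integer $\ell\ge1$ with $2^\ell=O((\log_uN)^{3/2})$, a set $R\subseteq U$ of size $O(\ell m)$, and a data structure of $O(u2^\ell m^2)$ words with the following property.*

*Given $(a_1,\dots,a_k)\in U^k$ with sum $v$, the structure returns, deterministically and in time $O(2^\ell)$, a list $\lambda$ of at most $k2^\ell$ elements of $R$ and $2^{-\ell-2}$-approximations of integers $\rho_1,\dots,\rho_h$, where $h\le\ell$, such that*
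$$v=\operatorname{val}(\lambda)+\sum_{i=1}^h\rho_i\qquad\text{and}\qquad|\operatorname{val}(\lambda)|+\sum_{i=1}^h|\rho_i|\le2^{\ell+1}|v|. \tag{2}$$

The inequality in (2) is the essential part. The terms $a_j$ may be exponentially larger than their sum, but the terms of the new decomposition are not. Approximating each of them is therefore enough.

**Theorem 5.2.** *For every fixed $k\ge3$ and $\varepsilon\in(0,1]$, $k$-SUM types have*

1. *encodings of $O(n^{2-2/k}\log^{5/2}n)$ bits with query time $O(\log^{5/2}n)$, and*
2. *encodings of $O(n^{2-2/k+\varepsilon})$ bits with query time $O(\log n)$.*

*Both can be computed from the type in expected polynomial time.*

*Proof.* Apply Observation 3.2, and then Lemma 5.1 with a parameter $u$ to be chosen below. Let $\Lambda$ consist of the lists returned for all queries in $U^k$, so $|\Lambda|\le N^k$. Build the structure of Theorem 4.2 for $R$ and $\Lambda$, with $s=k2^\ell$ and $\eta=2^{-\ell-2}$. The encoding consists of these two structures and the table of names.

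Consider a query with sum $v$. The first structure gives a list $\lambda\in\Lambda$ and $\eta$-approximations of $\rho_1,\dots,\rho_h$. The second gives an $\eta$-approximation of $\operatorname{val}(\lambda)$. Let $\tilde v$ be the exact sum of the numbers represented by these $h+1$ approximations. By (2),
$$|\tilde v-v|\le\eta\,2^{\ell+1}|v|=|v|/2 .$$
Thus $\tilde v$ and $v$ have the same sign, also when $v=0$. We compute this sign by Observation 2.1.

The query time is $O(2^\ell\log n+\ell^2)=O(2^\ell\log n)$. The number of words is
$$O\bigl(n+u2^\ell m^2+\ell^2m^2\log n\bigr),\qquad\text{where } m^2=O(n^{2-2/k}).$$
For $u=2$, we have $2^\ell=O(\log^{3/2}n)$ and $\ell=O(\log\log n)$. This gives $O(m^2\log^{3/2}n)$ words and proves the first claim. For $u=\lceil N^{\varepsilon/2}\rceil$, we have $\ell=O(1)$, which proves the second. ∎

The reductions described in the introduction give the following.

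**Corollary 5.3.** *The following have encodings with query time $O(\log^{5/2}n)$:*

1. *3SUM types, in $\tilde O(n^{4/3})$ bits;*
2. *all comparisons between two sums of $X+Y$ with $|X|=|Y|=n$, or between two interval sums of an array of $n$ reals, in $\tilde O(n^{3/2})$ bits;*
3. *any fixed $k$-ary semilinear relation restricted to $n$ points, in $\tilde O(n^{2-2/k})$ bits.*

For order types we obtain the next statement, whose proof is in Appendix A. Its bound is strongly subquadratic for $c\le n^{2/5-\varepsilon}$. The same argument with Theorem 3.1 would require $c\le n^{1/3-\varepsilon}$.

**Corollary 5.4.** *The order type of $n$ points that lie on $c\le n$ lines has an encoding of $\tilde O(c^{5/3}n^{4/3})$ bits that answers orientation queries in time $O(\log^{5/2}n)$.*

*Remark 5.5.* A simpler form of Lemma 5.1 follows by running only the second phase of Section 6, starting with $k$ terms. For a base of size $O(M)$, it uses $O(N^k/M^{k-1})$ words. Balancing this against $M^2$ gives the exponent $2-2/(k+1)$. That is already subquadratic, but for $k=3$ it equals $3/2$. The first phase is needed to improve on Theorem 3.1.

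## 6 Rewriting All Sums over a Small Base

We now prove Lemma 5.1. We begin with a sampling statement that involves no arithmetic, and then use it once in each round of the construction.

**§ Patterns and pivots.** Let $t\ge1$, and let $D_1,\dots,D_t$ be finite sets. Let $Q$ be a finite set with a total order $\preceq$, in which every element $q$ has a *head* $(q_1,\dots,q_t)\in D_1\times\dots\times D_t$. Different elements may have the same head.

A *pattern* $\tau$ consists of a *support* $J$ with $1\in J\subseteq[t]$ and of entries $\tau_j\in D_j$ for $j\in J$. For $1\in J'\subseteq J$, the restriction $\tau|_{J'}$ is a *subpattern* of $\tau$, and it is *proper* if $J'\ne J$. We write $q|_J$ for the pattern obtained by restricting the head of $q$ to $J$.

A *sample* is a tuple $S=(S_2,\dots,S_t)$ with $S_j\subseteq D_j$. The following notions are relative to a sample.

- An element $q\in Q$ *completes* a pattern $\tau$ with support $J$ if $q_j=\tau_j$ for all $j\in J$ and $q_j\in S_j$ for all $j\notin J$.
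- The *pivot* $\operatorname{piv}(\tau)$ is the $\preceq$-least element that completes $\tau$, if there is one.
- A pattern $\tau$ is *essential* if it has a pivot and no proper subpattern of $\tau$ is completed by an element $q\preceq\operatorname{piv}(\tau)$.

**Lemma 6.1.** *For every sample and every $q\in Q$, there is an essential pattern $q|_J$ with $\operatorname{piv}(q|_J)\preceq q$.*

*Proof.* Consider the supports $J$ for which $q|_J$ is completed by some element that is at most $q$. The support $[t]$ qualifies, because $q$ completes its own head. Choose an inclusion-minimal such $J$. Then $\operatorname{piv}(q|_J)\preceq q$. If a proper subpattern were completed by an element that is at most $\operatorname{piv}(q|_J)$, its support would also qualify, contradicting minimality. ∎

The next bound does not depend on $|Q|$ or on how the heads overlap. Its proof follows the idea of Park and Pham [12]: once an essential pattern has been added to the sample, it can be recovered from little further information.

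**Lemma 6.2.** *For $j=2,\dots,t$, put each element of $D_j$ into $S_j$ with probability $p_j\in(0,1)$, with all choices independent. Then the expected number of essential patterns is at most $|D_1|/(p_2\cdots p_t)$.*

*Proof.* Fix a support $J$. Consider a pair $(S,\tau)$ such that $\tau$ has support $J$ and is essential relative to $S$. Let $q^*$ be its pivot.

For $j\in J\setminus\{1\}$ we have $\tau_j\notin S_j$, since otherwise $q^*$ would complete $\tau|_{J\setminus\{j\}}$. Obtain $S'$ from $S$ by adding $\tau_j$ to $S_j$ for every $j\in J\setminus\{1\}$. The probabilities of these two samples satisfy
$$\Pr[S]=\Pr[S']\prod_{j\in J\setminus\{1\}}\frac{1-p_j}{p_j}. \tag{3}$$

We claim that $S'$ and $\tau_1$ determine the pair $(S,\tau)$. Let $q^\circ$ be the pivot of $\tau|_{\{1\}}$ relative to $S'$. The element $q^*$ completes $\tau|_{\{1\}}$ relative to $S'$, so $q^\circ$ exists and $q^\circ\preceq q^*$. Put
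$$J^\circ=\{1\}\cup\{j\ge2: q^\circ_j\notin S_j\}.$$
For $j\in J^\circ\setminus\{1\}$ we have $q^\circ_j\in S'_j\setminus S_j$, and hence $j\in J$ and $q^\circ_j=\tau_j$. It follows that $J^\circ\subseteq J$ and that $q^\circ$ completes $\tau|_{J^\circ}$ relative to $S$.

Since $\tau$ is essential and $q^\circ\preceq q^*$, we must have $J^\circ=J$. Therefore $\tau=q^\circ|_J$. Now $q^\circ$ depends only on $S'$ and $\tau_1$, and $S$ is recovered from $S'$ by removing the entries of $\tau$. This proves the claim.

Summing (3) over all pairs $(S,\tau)$, the claim shows that the expected number of essential patterns with support $J$ is at most $|D_1|\prod_{j\in J\setminus\{1\}}(1-p_j)/p_j$. The sum of these bounds over all supports is
$$|D_1|\prod_{j=2}^t\Bigl(1+\frac{1-p_j}{p_j}\Bigr)=\frac{|D_1|}{p_2\cdots p_t}.\qquad∎$$

**Corollary 6.3.** *Suppose that $|D_j|\le d_j$ for all $j$, and let $0<m_j\le d_j$ for $j\ge2$. Sample with $p_j=m_j/(2td_j)$. With probability at least $1/2$, we have $|S_j|\le m_j$ for all $j\ge2$, and the number of essential patterns is at most*
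$$(2t)^t\,d_1\prod_{j=2}^t\frac{d_j}{m_j}.$$

*Proof.* Each of these $t$ bounds is at least $2t$ times the corresponding expectation. By Markov's inequality, each fails with probability at most $1/(2t)$. ∎

**§ Expressions and their relation to pivots.** An *expression of width $t$* has the form $q=(a_1,\dots,a_t;\lambda)$. Its *head* $(a_1,\dots,a_t)$ consists of elements of $U$, and its *tail* $\lambda$ is a list of elements of the base $R$. Its value is
$$\operatorname{val}(q)=a_1+\dots+a_t+\operatorname{val}(\lambda).$$
The base is initially empty and grows during the construction. We always add elements together with their negatives, so $R=-R$ holds throughout.

A *round* handles a set $Q$ of at most $N^k$ expressions of the same width $t\in[k]$, with heads in some product $D_1\times\dots\times D_t$. Order $Q$ by non-decreasing absolute value, breaking ties arbitrarily. Draw samples until the bounds of Corollary 6.3 hold. Every pattern that has a pivot is a restriction of a head, so each attempt can be checked in polynomial time. The expected number of attempts is at most two.

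The *table* of the round is a dictionary whose keys are the essential patterns. The entry of $\tau$ contains the head and tail of $\operatorname{piv}(\tau)$, its rank in $Q$, and a $2^{-\ell-2}$-approximation of its value. Here $\ell$ is the total number of rounds, which is fixed below.

To process $q=(a_1,\dots,a_t;\lambda)\in Q$, we look up its $2^{t-1}$ patterns $q|_J$. Among those in the table, we choose the one whose pivot has the least rank, breaking ties by a fixed order on the supports. Let $J$ be its support and $\pi=(b_1,\dots,b_t;\mu)$ its pivot. By Lemma 6.1, such a pattern exists and
$$|\operatorname{val}(\pi)|\le|\operatorname{val}(q)|. \tag{4}$$
We have $b_j=a_j$ for $j\in J$ and $b_j\in S_j$ for $j\notin J$. Hence
$$\operatorname{val}(q)-\operatorname{val}(\pi)=\sum_{j\notin J}a_j+\sum_{j\notin J}(-b_j)+\operatorname{val}(\lambda)+\operatorname{val}(-\mu). \tag{5}$$
We *rewrite* $q$ by reporting the stored approximation of $\operatorname{val}(\pi)$ and forming a new expression from the terms on the right of (5). The two phases differ in how they divide these terms between head and tail.

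**§ Overview of the construction.** Each query $(a_1,\dots,a_k)\in U^k$ starts as the expression with this head and an empty tail. The construction follows all queries through the rounds, and builds each table for exactly those expressions that reach its round. A query has one current expression at any time, so each round handles at most $N^k$ expressions. Rewriting is deterministic once the tables are fixed. A query asked later therefore follows the same path as it did during the construction.

The first phase reduces the width from $k$ to at most $k-1$. The second phase reduces it to $0$, at which point only the tail remains. Both phases use the inequality
$$N(N/m)^{k-2}\le N^{2-2/k}\le m^2. \tag{6}$$

**The first phase.** Define
$$f_0=f_1=0,\qquad f_{i+2}=f_i+f_{i+1}+1,\qquad N_i=N/u^{f_i}.$$
The numbers $N_i$ are non-increasing and need not be integers. They satisfy
$$N_iN_{i+1}/N_{i+2}=uN. \tag{7}$$
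Let $r$ be the least index with $N_{r+1}\le m$. Since $N_1=N>m$, we have $r\ge1$.

By minimality, $N_r>m\ge1$, so $f_r<\log_uN$. The numbers $f_i+1$ are the Fibonacci numbers $1,1,2,3,5,\dots$. With $\varphi=(1+\sqrt5)/2$, we get $\varphi^{r-1}\le f_r+1\le2\log_uN$. We set $\ell=r+k-1$. As $2<\varphi^{3/2}$, it follows that
$$2^\ell=O\bigl((\log_uN)^{3/2}\bigr).$$

The phase consists of rounds $i=0,\dots,r-1$. We construct sets $V_0,\dots,V_{r+1}\subseteq U$ with $|V_i|\le N_i$ and maintain the following invariant.

> Before round $i$, every current expression of width $k$ has its head in $V_i\times V_{i+1}\times U^{k-2}$.

The invariant holds initially with $V_0=V_1=U$. Round $i$ handles all current expressions of width $k$, with
$$(d_1,d_2,d_3,\dots,d_k)=(N_i,N_{i+1},N,\dots,N),\qquad(m_2,m_3,\dots,m_k)=(N_{i+2},m,\dots,m).$$
By Corollary 6.3, (6) and (7), the number of entries of its table is
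$$O\Bigl(N_i\cdot\frac{N_{i+1}}{N_{i+2}}\cdot\Bigl(\frac Nm\Bigr)^{k-2}\Bigr)=O(um^2).$$

We put $V_{i+2}=-S_2$, and we add $S_3,\dots,S_k$ and their negatives to $R$. In (5), the new tail consists of $\lambda$, $-\mu$, and the terms $-b_j$ with $j\notin J$ and $j\ge3$. All these lie in $R$. The new head consists of the terms $a_j$ with $j\notin J$, together with $-b_2$ if $2\notin J$. There are two cases.

- If $J=\{1\}$, we arrange the head as $(a_2,-b_2,a_3,\dots,a_k)$. It lies in $V_{i+1}\times V_{i+2}\times U^{k-2}$, so the invariant is maintained.
- If $|J|\ge2$, the head has at most $k-|J|+1\le k-1$ entries, which we arrange in a fixed order. The expression skips the remaining rounds of this phase.

After round $r-1$, every expression that still has width $k$ has its second entry in $V_{r+1}$, and $|V_{r+1}|\le m$. We add $V_{r+1}$ and its negatives to $R$ and move this entry to the tail. All current expressions now have width at most $k-1$.

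**The second phase.** There is one round for each $t=k-1,k-2,\dots,1$. Before the round for $t$, all current expressions have width at most $t$. The round handles those of width exactly $t$, with $D_j=U$, $d_j=N$ and $m_j=m$. By Corollary 6.3 and (6), the number of entries of its table is
$$O\bigl(N(N/m)^{t-1}\bigr)=O(m^2).$$

We add $S_2,\dots,S_t$ and their negatives to $R$. In (5), the new head consists of the terms $a_j$ with $j\notin J$, in their original order, and all other terms go to the tail. Since $1\in J$, the new width is at most $t-1$. After the round for $t=1$, every head is empty. The tail of the final expression is the list that the data structure returns.

**§ Summary.** There are $\ell$ rounds. Each of them, and the step between the phases, adds $O(m)$ elements to the base. Hence $|R|=O(\ell m)$.

If all tails have length at most $s$ before a round, then they have length at most $2s+k$ after it, including the entry moved between the phases. After $i$ rounds, their length is thus at most $k(2^i-1)$. A table entry of the $i$-th round occupies $O(2^i)$ words, and rewriting in that round takes time $O(2^i)$. Summing over the rounds gives $O(u2^\ell m^2)$ words and query time $O(2^\ell)$. The final list has length at most $k2^\ell$. All values that occur are long integers, and the construction takes expected polynomial time.

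It remains to verify (2). Suppose that a query with sum $v$ is rewritten $h\le\ell$ times. Let $v_0=v$, let $\rho_i$ be the value of the $i$-th pivot, and let $v_i$ be the value of the expression after the $i$-th rewriting. Moving an entry from the head to the tail does not change the value.

By (5) and (4), we have $v_i=v_{i-1}-\rho_i$ and $|\rho_i|\le|v_{i-1}|$. By induction, $|v_i|\le2^i|v|$ and $|\rho_i|\le2^{i-1}|v|$. The returned list has value $v_h$, and
$$v=v_h+\sum_{i=1}^h\rho_i,\qquad|v_h|+\sum_{i=1}^h|\rho_i|\le(2^{h+1}-1)|v|\le2^{\ell+1}|v|.$$
This proves Lemma 5.1, and with it Theorem 5.2. ∎

## 7 Conclusions

We have shown that the signs of all $k$-term sums of $n$ real numbers can be stored in $\tilde O(n^{2-2/k})$ bits and retrieved in polylogarithmic worst-case time. Fast queries thus need neither about $n^{3/2}$ bits for 3SUM nor quadratic space for any fixed $k$. The exponent comes from balancing the pivot tables, which have about $n(n/m)^{k-2}$ entries, against the table of scales, which has about $m^2$.

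It remains open whether near-linear size is compatible with polylogarithmic query time, and whether constant query time is possible for 3SUM types with an exponent below $3/2$. For order types of arbitrary planar point sets, a strongly subquadratic encoding with fast queries is also still missing.

## References

[1] S. Cabello, J. Cardinal, J. Iacono, S. Langerman, P. Morin, and A. Ooms. Encoding 3SUM. In *EuroCG*, 2019. arXiv:1903.02645.

[2] J. Cardinal, T. M. Chan, J. Iacono, S. Langerman, and A. Ooms. Subquadratic encodings for point configurations. In *SoCG*, 2018. arXiv:1801.01767.

[3] N. Fischer, A. Polak, and J. Schmidt. 3SUM is really hard: A real-to-integer reduction. arXiv:2610.10153, 2026.

[4] N. Fischer and J. Schmidt. Preprocessed 3SUM: From reals to integers. arXiv:2610.21961, 2026.

[5] M. L. Fredman, J. Komlós, and E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *Journal of the ACM*, 31(3), 1984.

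[6] P. Gawrychowski, F. Manea, and M. L. Schmid. Revisiting weighted information extraction: A simpler and faster algorithm for ranked enumeration. arXiv preprint, 2024.

[7] M. Goldmann, J. Håstad, and A. Razborov. Majority gates vs. general weighted threshold gates. *Computational Complexity*, 2, 1992.

[8] J. E. Goodman and R. Pollack. Multidimensional sorting. *SIAM Journal on Computing*, 12(3), 1983.

[9] A. Grønlund and S. Pettie. Threesomes, degenerates, and love triangles. *Journal of the ACM*, 65(4), 2018.

[10] D. M. Kane, S. Lovett, and S. Moran. Near-optimal linear decision trees for $k$-SUM and related problems. *Journal of the ACM*, 66(3), 2019.

[11] L. G. Khachiyan. Polynomial algorithms in linear programming. *USSR Computational Mathematics and Mathematical Physics*, 20(1), 1980.

[12] J. Park and H. T. Pham. A proof of the Kahn–Kalai conjecture. *Journal of the American Mathematical Society*, 37(1), 2024.

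[13] M. K. Turkcan. Sorting $X+Y$ in sublogarithmic time per output on the real RAM. arXiv:2612.23732, 2026.

## A Order Types of Points on Few Lines

*Proof of Corollary 5.4.* Assign every point to one of the lines that contain it. Split the points into at most $2c$ groups, each lying on one line and having at most $g=\lceil n/c\rceil$ points. Store the group of every point and its position in that group.

For each ordered triple of groups, we show that the orientations are determined in constant time by $O(g)$ stored words and at most one query to a 3SUM type of size $g$. Theorem 5.2 then gives a total of $\tilde O(c^3g^{4/3})=\tilde O(c^{5/3}n^{4/3})$ bits.

If two of the three lines coincide, the orientation is determined by the order of two points along that line and the side on which the third point lies. It suffices to store ranks and sides.

Otherwise, write the points in homogeneous coordinates, so that the orientation of $p,q,w$ is the sign of $\det(p,q,w)$. The three lines are the kernels of pairwise independent linear forms on $\mathbb R^3$. An invertible linear change of coordinates multiplies all determinants by the same non-zero constant. We store its sign, and the signs of the new coordinates of all points in the three groups.

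Suppose that the three forms are linearly dependent. Choose coordinates in which the lines are $x_1=0$, $x_2=0$ and $x_1=x_2$. For $p=(0,p_2,p_3)$, $q=(q_1,0,q_3)$ and $w=(w_1,w_1,w_3)$, we have
$$\det(p,q,w)=p_3q_1w_1+p_2q_3w_1-p_2q_1w_3 .$$
If $p_2q_1w_1=0$, then at most one monomial is non-zero, and the stored signs give the answer. Otherwise the determinant equals
$$p_2q_1w_1\Bigl(\frac{p_3}{p_2}+\frac{q_3}{q_1}-\frac{w_3}{w_1}\Bigr),$$
and the sign of the last factor is given by a 3SUM type.

Suppose now that the three forms are linearly independent. Choose coordinates in which the lines are $x_1=0$, $x_2=0$ and $x_3=0$. For $p=(0,p_2,p_3)$, $q=(q_1,0,q_3)$ and $w=(w_1,w_2,0)$, we have
$$\det(p,q,w)=p_2q_3w_1+p_3q_1w_2 .$$
The stored signs give the answer unless both monomials are non-zero and have opposite signs. In that case we compare their absolute values through the sign of
$$\log|p_2/p_3|+\log|q_3/q_1|+\log|w_1/w_2|,$$
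which is again given by a 3SUM type. In both cases, array entries that are undefined or unused are never queried and can be set to zero. ∎
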